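# Chaotic mirror synchronization in driven Josephson junction arrays of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N\ge3$ resistively coupled Josephson junctions driven at the two ends. For every damping and coupling, we construct a periodic current under which almost every initial condition synchronizes in all mirror pairs, on a uniformly hyperbolic chaotic attractor. Different pairs remain as nearly uncorrelated as desired. If the same current reaches the two ends with any phase difference outside a prescribed small window, almost every solution instead approaches one periodic, phase-locked state. These properties survive small changes of the current and the parameters. For a sinusoidal drive with dc bias, we prove that stable chaotic mirror synchronization occurs for every $N$ on a non-null set of parameters.

**Simulations indicate that the end junctions of a driven chain can follow the same chaotic motion while the junction between them does something else. Symmetry explains why such motion exists, but not why it should attract other solutions. We prove that it can, in chains of any length, and that a suitable waveform makes it attract almost everything. Delaying that waveform at one end then removes the chaos.**

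## I. Introduction

An rf-biased Josephson junction is a standard example of dissipative chaos [1], and arrays of junctions are a natural setting for chaotic synchronization [2]. Chitra and Kuriakose [3] simulated a resistively coupled chain driven at both ends. For three junctions, the outer two synchronized while remaining uncorrelated with the middle one. Mirror pairs also formed for seven and eight junctions. A phase difference between the drives made the three-junction motion periodic, as found earlier for two junctions [4]. Their stability tests, for three junctions, use averaged instantaneous eigenvalues and, following Ref. [5], the sum of the transverse Lyapunov exponents. Neither test shows that the largest transverse exponent is negative.

Other relay arrangements of junctions have since been studied [6]. Symmetry methods separate the transverse equations of a general network [7], but the exponents along a chaotic orbit must then be computed. There are analytical results on remote synchronization of phase and limit-cycle oscillators [8]. Global stability theorems for partial synchronization [9] cannot apply here, for a topological reason given in Sec. II. Kuznetsov gave numerical evidence of hyperbolic chaos in a driven pendulum ring [10], and chaos has been proved for suitably designed diffusive couplings [11]. We know of no proof of stable chaotic mirror synchronization in the array of Ref. [3], even for $N=3$.

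Our approach uses control on groups of diffeomorphisms [12]. The closest work is that of Agrachev and Kazandjian [13], who combine translations, convexification and Lie brackets for volume-preserving flows on tori. Generic symmetric systems are treated in Ref. [14]. Here we have one specific second-order system, a single input, and a symmetry that the input cannot break. We borrow the Lie saturation method [15], second-order effects of oscillating forces [16], and the idea of finding a module inside a Lie algebra [17]. For sinusoidal driving we use the kicks and long relaxation times of Wang and Young [18], together with their rank one theorem [19].

Section II gives the model and states two theorems. Section III proves them, and Sec. IV discusses their scope.

## II. The Model

In normalized units the array obeys

$$\ddot\phi+D\dot\phi+\sin\phi=u(t)\,e_1+u\!\left(t+\frac{\theta T}{2\pi}\right)e_N,\qquad D=\beta+\alpha L. \tag{1}$$

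Here $\phi\in\mathbb T^N$, functions of vectors act componentwise, and $L$ is the Laplacian of the path with $N$ vertices. The damping $\beta$ and coupling $\alpha$ are positive, $u$ has period $T$, and $\theta$ is the phase difference. Reference [3] takes $u=i_{dc}+i_0\cos\Omega t$. We write $P$ for the time-$T$ map.

Put $j'=N+1-j$ and $m=\lceil N/2\rceil$, and let $(R\phi)_j=\phi_{j'}$. A map or vector field is *equivariant* if it commutes with $R$. For $\theta=0$ the synchronization manifold

$$\Sigma=\{R\phi=\phi,\ R\dot\phi=\dot\phi\}$$

is invariant. Its phases fill an $m$-torus $M\subset\mathbb T^N$. It is never globally asymptotically stable, because $\mathbb T^N$ cannot be deformed into a small neighborhood of $M$.

For $N=3$, transverse perturbations obey

$$\ddot\xi+(\alpha+\beta)\dot\xi+\xi\cos\phi_1=0.$$

The two exponents sum to $-(\alpha+\beta)$ along every synchronous solution, including the unstable equilibrium $(\pi,0,\pi)$ of the undriven array. Stability therefore needs a different argument.

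**Theorem 1.** *Let $N\ge3$, $\alpha,\beta,\delta_0>0$ and $0<\theta_0<\pi$, and let $\ell$ be an integer with $1\le\ell\le m/2$. For every sufficiently large $T$ there is a trigonometric polynomial $u$ of period $T$ with the following properties.*

*(a) For $\theta=0$, the map $P$ has a mixing, uniformly hyperbolic attractor in $\Sigma$ with $\ell$ expanding directions. Its basin is open and has full Lebesgue measure. Every solution in the basin approaches $\Sigma$ exponentially. Almost every orbit is distributed according to the Sinai–Ruelle–Bowen (SRB) measure $\mu$ of the attractor.*

*(b) For all $j$ and all $k\notin\{j,j'\}$,*
$$\Big|\int e^{i\phi_j}d\mu\Big|<\delta_0,\qquad \Big|\int e^{i(\phi_j\pm\phi_k)}d\mu\Big|<\delta_0 .$$

*(c) For every $\theta\in[\theta_0,2\pi-\theta_0]$, each solution converges to one of $2^N$ solutions of period $T$, and almost all converge to the same one. All unwrapped differences $\phi_j-\phi_k$ stay bounded.*

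*These properties persist under small changes of $\alpha$ and $\beta$ and uniformly small $T$-periodic changes of $u$.*

**Theorem 2.** *Let $N\ge3$, $\theta=0$ and $u=i_{dc}+i_0\cos\Omega t$. For a nonempty open set of parameters $(\alpha,\beta,i_{dc},i_0,\Omega)$, a nonempty open set of initial conditions approaches $\Sigma$ exponentially. For a subset of these parameters that is not Lebesgue null, a positive-measure set of those initial conditions is distributed according to an ergodic SRB measure on $\Sigma$. This measure has one positive and $2N-1$ negative Lyapunov exponents.*

## III. Stability analysis

Let $G=D^{-1}$, with columns $g_j$, and let $K(t)=\int_0^te^{-Ds}ds$ for $t\ge0$. The matrix $G$ is positive definite and commutes with $R$. Its entries are positive, and $0\le K(t)_{jk}\le G_{jk}$. The vector $v=g_1+g_N$ satisfies $Rv=v$, and the interior equations $(Dv)_j=0$ give
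$$v_1>v_2>\dots>v_m>0.$$
Convergence of maps will mean convergence with all derivatives on compact sets.

*Removing the linear response.* Let $w$ solve Eq. (1) with the sine term deleted. Then $x=\phi-w$ satisfies

$$\ddot x+D\dot x=-\operatorname{Im}\big(z(t)e^{ix}\big), \tag{2}$$

with $z=e^{iw}$. We first treat $z$ as a free coefficient.

**Lemma 1.** *Put $Z(t)=\int_0^tz$. If a uniformly bounded sequence of such primitives converges almost everywhere and at $T$, the time-$T$ maps of Eq. (2) converge. The limit depends only on the limiting $Z$. A jump $\Delta Z$ acts as the velocity kick $-\operatorname{Im}(\Delta Z\,e^{ix})$.*

*Proof.* With $\tilde p=\dot x+\operatorname{Im}(Ze^{ix})$, Eq. (2) becomes
$$\dot x=\tilde p-\operatorname{Im}(Ze^{ix}),\qquad \dot{\tilde p}=\big[\operatorname{diag}\operatorname{Re}(Ze^{ix})-D\big]\dot x .$$
Only $Z$ appears. Apply dominated convergence and Gronwall's inequality to this system and its variational equations. The variables $x$ and $\tilde p$ are continuous across a jump. ∎

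We use the coordinates $y=x+G\dot x$ and $p=\dot x$. While $z=0$, the variable $y$ is constant and $p$ decays exponentially.

Set $r=1/(4N)$. A *pulse* is a piecewise continuous function $z$ on a finite interval with $z_j=z_{j'}$ and $|z_j|\le r$. Let $S_z(y)$ be the final value of $y$ for the solution starting at $(y,0)$. If we pad the pulse on both sides with longer and longer intervals where $z=0$, its time map converges to

$$(y,p)\mapsto(S_z(y),0). \tag{3}$$

Concatenating padded pulses shows that the closure $\mathcal S$ of the maps $S_z$ is a semigroup.

*Vector fields produced by pulses.* Let $\mathcal C$ be the set of vector fields whose forward flows lie in $\mathcal S$. If $\mathcal S$ contains maps $\mathrm{id}+\epsilon^kX+O(\epsilon^{k+1})$, Euler's product formula gives $X\in\mathcal C$. Applying this to products and commutators of flows shows that $\mathcal C$ is a closed convex cone and that $\mathfrak g=\mathcal C\cap(-\mathcal C)$ is a closed Lie algebra. Write $\mathfrak g_{\mathbb C}$ for its complexification, and define

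$$E_j=e^{ix_j}g_j+e^{ix_{j'}}g_{j'},\qquad E_{jk}=e^{i(x_j+x_k)}g_j+e^{i(x_{j'}+x_{k'})}g_{j'} .$$

Call $j$ *regular* if $|j-j'|\ne1$. Only the two central indices of an even chain fail to be regular. In particular, $1$ is regular.

**Lemma 2.** *The algebra $\mathfrak g_{\mathbb C}$ contains every $E_j$. It contains $E_{jk}$ whenever $j$ or $k$ is regular.*

*Proof.* The available forces are small multiples of $\operatorname{Im}(ce^{ix})$ with $c\in\mathbb C^N$, $Rc=c$. Under a force $\epsilon f(t,x)$ of this form,
$$\dot y=\epsilon Gf,\qquad x(t)=y(0)+\epsilon\int_0^tK(t-s)f(s,y(0))\,ds+O(\epsilon^2).$$
Writing $\partial f$ for the Jacobian matrix, we obtain

$$S_z=\mathrm{id}+\epsilon G\!\int\! f\,dt+\epsilon^2G\!\iint_{s<t}\!\partial f(t)K(t-s)f(s)\,ds\,dt+O(\epsilon^3). \tag{4}$$

The first-order term gives $E_j\in\mathfrak g_{\mathbb C}$.

Next take the force $\epsilon a(t)h(x)$, where $\int a=0$. Equation (4) gives $G\,\partial h\,K_ah\in\mathcal C$, where by Parseval's identity
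$$K_a=\iint_{s<t}a(t)K(t-s)a(s)\,ds\,dt=-\frac1{2\pi}\int|\hat a(\nu)|^2(\nu^2+D^2)^{-1}d\nu .$$
Let $h=\operatorname{Im}(ce^{ix})$ be supported on one regular pair $\{j,j'\}$, and let $\tilde h=\operatorname{Im}(ice^{ix})$. Then

$$G\,\partial h\,K_ah+G\,\partial\tilde h\,K_a\tilde h=|c_j|^2(K_a)_{jj'}\sin(x_{j'}-x_j)\,(g_j-g_{j'}). \tag{5}$$

If $j=j'$, the right side vanishes. Otherwise $|j-j'|\ge2$, and
$$\int\nu^2\big[(\nu^2+D^2)^{-1}\big]_{jj'}d\nu=-\pi D_{jj'}=0 .$$
The entry in brackets is positive at $\nu=0$, so it takes both signs. Choosing $a$ to be many whole periods of a cosine therefore gives either sign of $(K_a)_{jj'}$. In both cases the right side of Eq. (5) lies in $\mathfrak g$. Each term on the left lies in $\mathcal C$, and hence also in $\mathfrak g$, for every $a$ of zero mean.

Now take $a=1_{[0,1]}-1_{[1,2]}$, a delay $\tau\ge2$, any available force $f(x)$, and the total force
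$$\epsilon\big[\lambda^{-1}a(t)f+\lambda a(t-\tau)h\big].$$
Its second-order term is
$$\lambda^2G\,\partial h\,K_ah+G\,\partial h\,\Gamma_\tau f+\lambda^{-2}G\,\partial f\,K_af,$$
where
$$\Gamma_\tau=-Ge^{-D\tau}\int a(t)e^{-Dt}dt\int a(s)e^{Ds}ds .$$
Subtract the first term, which lies in $\mathfrak g$, and let $\lambda\to\infty$. Since $f$ may change sign, $G\,\partial h\,\Gamma_\tau f\in\mathfrak g$. Reversing the order of the two forces gives $G\,\partial f\,\Gamma_\tau h\in\mathfrak g$.

Both integrals in $\Gamma_\tau$ are invertible, so the matrices $\Gamma_\tau$ span all polynomials in $D$. Complexifying in $f$ and $h$, we find
$$(D^d)_{jk}E_{jk}+(D^d)_{jk'}E_{jk'}\in\mathfrak g_{\mathbb C}\qquad(d\ge0)$$
whenever $j$ or $k$ is regular. The entry $(D^d)_{jk}$ vanishes for $d<|j-k|$ and is nonzero for $d=|j-k|$. If $j=j'$ or $k=k'$, the two fields coincide and we are done. Otherwise $|j-k|\ne|j-k'|$, and these two values of $d$ separate them. ∎

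**Lemma 3.** *The algebra $\mathfrak g$ contains every smooth equivariant vector field. Hence $\mathcal S$ contains the time-one map of every smooth time-dependent equivariant field.*

*Proof.* Let $\mathcal A$ be the algebra of complex $R$-invariant trigonometric polynomials. Regard $v$ as a constant vector field. A function has *weight* $a$ if $vf=iaf$, and a field has weight $\kappa$ if $[v,X]=i\kappa X$.

Let $\mathcal U$ be the set of $f\in\mathcal A$ that have a weight and satisfy $fv\in\mathfrak g_{\mathbb C}$. It is closed under conjugation. It contains $\eta=e^{i(x_1+x_N)}$, of weight $2v_1$, because $E_{1N}=\eta v$. We first show that $\mathcal U$ spans $\mathcal A$.

For $f,g$ of weights $a,b$ and a trigonometric field $X$ of weight $\kappa$, direct computation gives

$$[fv,gv]=i(b-a)fg\,v,\qquad [fv,X]=i\kappa fX-(Xf)v, \tag{6}$$

$$[fv,[gv,X]]-i(\kappa+b)[fgv,X]=i\,(af\,Xg+bg\,Xf)\,v. \tag{7}$$

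By Eq. (6), $\mathcal U$ contains products of its elements of different weights. In particular $1=\eta\bar\eta\in\mathcal U$. Equation (7) with $f=\eta$, $g=\bar\eta$ shows that the sum of components $X_1+X_N$ lies in $\mathcal U$ when $X\in\mathfrak g_{\mathbb C}$. Applying this to the fields of Lemma 2, we find that $\mathcal U$ contains
$$\sigma_j=e^{ix_j}+e^{ix_{j'}},\qquad \sigma_{jk}=e^{i(x_j+x_k)}+e^{i(x_{j'}+x_{k'})},$$
the latter when $j$ or $k$ is regular.

Suppose $f,g\in\mathcal U$ have the same weight $a$. If $h,\tilde h\in\mathcal U$ have weights $c,-c$ with $c\notin\{0,a,-a\}$, multiplying in the order $f,h,g,\tilde h$ gives $fgh\tilde h\in\mathcal U$. For $a\ne\pm2v_1$, take $h=\eta$ and $\tilde h=\bar\eta$. For $a=\pm2v_1$, use the identity
$$4=\sigma_1\bar\sigma_1+\sigma_2\bar\sigma_2-\sigma_{12}\bar\sigma_{12'},$$
in which the weights $v_1$, $v_2$ and $v_1+v_2$ lie in $(0,2v_1)$. In either case $fg\in\mathcal U$.

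Since $X\eta=i(X_1+X_N)\eta$, Eq. (7) with $f=\eta$ now shows that $Xg\in\mathcal U$ for $g\in\mathcal U$ and $X\in\mathfrak g_{\mathbb C}$ as above. For even $N$ we have
$$\sigma_m^2=\sigma_{mm}+\sigma_{mm'},\qquad E_m\sigma_m=i(G_{mm}\sigma_{mm}+G_{mm'}\sigma_{mm'}),$$
and $G_{mm}>G_{mm'}$ by positive definiteness. Thus all $\sigma_{jk}$ lie in $\mathcal U$.

The invariant polynomials of a linear involution are generated in degrees one and two. So the $\sigma_j$ and $\sigma_{jk}$ generate all invariant polynomials in the variables $e^{ix_j}$. The elements $\bar\sigma_{jj'}$ supply the negative powers. Hence $\mathcal U$ spans $\mathcal A$.

Let $\mathfrak m$ be the set of fields $X$ such that $fX\in\mathfrak g_{\mathbb C}$ for every smooth invariant $f$. By closedness, $v\in\mathfrak m$. The fields of Lemma 2 have nonzero weights, so they lie in $\mathfrak m$ by Eq. (6). For even $N$, the identity $[fE_m,\bar E_m]=f[E_m,\bar E_m]-(\bar E_mf)E_m$ shows that $\mathfrak m$ also contains
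$$[E_m,\bar E_m]=-2i\big(G_{mm}+G_{mm'}\cos(x_m-x_{m'})\big)(g_m+g_{m'}).$$
The scalar factor never vanishes. Therefore $\mathfrak m$ contains $g_m+g_{m'}$, and with it $E_{mm'}$ and $E_{mm}=\sigma_mE_m-E_{mm'}$.

Finally, every trigonometric polynomial $q$ can be written as $e^{ix_j}(a_0+\sum_ka_ke^{ix_k})$ with all $a_k\in\mathcal A$. This holds because the anti-invariant polynomials are $\mathcal A$-combinations of the differences $e^{ix_k}-e^{ix_{k'}}$. It follows that
$$q\,g_j+(q\circ R)\,g_{j'}=a_0E_j+\sum_ka_kE_{jk}\in\mathfrak g_{\mathbb C}.$$
These fields span a dense subspace of the equivariant fields. The statement on time-dependent fields follows by piecewise constant approximation. ∎

*The current and the phase difference.* We now realize any pulse by a physical current. The same current, shifted at one end, will give a constant effective coefficient.

**Lemma 4.** *Let $z$ be a pulse on $[0,T]$ and let $\delta>0$. There is a trigonometric polynomial $u$ of period $T$ whose linear response has $T$-periodic solutions $w^\theta$, with $Rw^0=w^0$, such that*

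$$\Big|\int_0^t(e^{iw^0_j}-z_j)\Big|<\delta,\qquad \Big|\int_0^t(e^{iw^\theta_j}-r^2)\Big|<\delta \tag{8}$$

*for all $j$, all $t\in[0,T]$ and all $\theta\in[\theta_0,2\pi-\theta_0]$.*

*Proof.* We look for responses of the form
$$w^\theta(t)=W(t)+RW(t+\theta T/2\pi),$$
and first let $W$ be a periodic step function. Divide the period into $n$ equal slots with midpoints $t_k$, where $2\pi/n<\theta_0$. Choose the values of $W$ on the slots independently in $[0,2\pi)^N$, with densities
$$(2\pi)^{-N}\Big[1+2r\sum_{j=1}^N\cos W_j+2\sum_{j=1}^m\operatorname{Re}\big(\bar z_j(t_k)e^{i(W_j+W_{j'})}\big)\Big].$$
These are nonnegative by the choice of $r$. The mean of $e^{iW_j}$ is $r$, and the mean of $e^{i(W_j+W_{j'})}$ is $z_j(t_k)$. Thus $e^{iw_j^\theta}$ has mean $z_j(t_k)$ at zero shift. By independence, it has mean $r^2$ for a shift by $1,\dots,n-1$ slots.

There are $O(n^2)$ integrals in Eq. (8) for which the time and the shift are whole numbers of slots. Their means tend to zero uniformly. Changing $W$ on one slot changes each integral by at most $4T/n$. By the bounded differences inequality [20], each deviates from its mean by more than $\delta/4$ with probability exponentially small in $n$. For large $n$, some choice of $W$ therefore makes all of them smaller than $\delta/2$.

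For an intermediate shift, the integral over whole slots is a convex combination of those for the two neighboring shifts. An incomplete slot contributes $O(1/n)$. This proves Eq. (8) for the step function.

The system
$$\dot W+DW=U(t)e_1$$
is controllable in arbitrarily short time, because $D$ is tridiagonal with nonzero off-diagonal entries. Subdivide the slots finely. At the start of each subinterval, steer quickly to the required value, and then put $U=0$. Begin and end the period at $W=0$. This gives a smooth periodic $U$ whose periodic response approximates the step function in measure. The resulting errors in Eq. (8) are small uniformly in $\theta$.

The periodic response depends continuously on $U$ in the uniform norm, so we may replace $U$ by a trigonometric polynomial. Take $u=\dot U$. ∎

*A map with one attractor.* It remains to choose the dynamics to be realized.

**Lemma 5.** *There is a time-one map $F$ of a time-dependent equivariant field on $\mathbb T^N$ whose chain recurrent set is hyperbolic, and exactly one of whose basic sets is an attractor. This attractor lies in $M$, is mixing, and has $\ell$ expanding directions. Its SRB measure can be made arbitrarily close, in the weak topology, to the uniform measure on $M$.*

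*Proof.* Plykin's construction [21] gives an orientation-preserving embedding $Q$ of the unit disc into its interior. Its chain recurrent set consists of finitely many sources and a mixing hyperbolic attractor with one expanding direction. By the disc theorem [22], $2Q$ extends to the time-one map $h$ of a planar field $Y_t$ supported in the disc of radius $2$. The map $h/2$ extends $Q$, and all its orbits enter the unit disc.

Let $\Phi$ be the time-$\ln2$ map of $\dot x=-\sin x$. In the chart $X_j=\tan(x_j/2)$, it is $X\mapsto X/2$, and $M$ is an $m$-dimensional subspace. Choose orthogonal coordinates $X=(\xi_1,\dots,\xi_\ell,\zeta)$ with the $\ell$ coordinate planes inside $M$. Let $C$ bound the norm of the field $(Y_t(\xi_1),\dots,Y_t(\xi_\ell),0)$. Multiply this field by a compactly supported radial cutoff equal to $1$ for $|X|\le3C$. The result is equivariant. Call its time-one map $H$, and set $F=\Phi\circ H$.

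We have $|F(X)|\le(|X|+C)/2$, so the ball $|X|\le2C$ traps every orbit in the chart. On this ball, $F$ is the product of $\ell$ copies of $h/2$ with $\zeta\mapsto\zeta/2$. Near the complement of the chart, $F=\Phi$. The chain recurrent set therefore consists of products of the planar basic sets and the $2^N-1$ unstable fixed points of $\Phi$. The only attractor is the product of the Plykin attractors.

Its SRB measure has no atoms. All but an arbitrarily small part of its mass can thus be covered by finitely many disjoint closed cubes in $M$, each of arbitrarily small mass. Since $\dim M\ge2$, an isotopy of $M$ can shrink these cubes and move them near any prescribed distinct points. Choose the points so that the transported measure is nearly uniform. Extend the generating field to $\mathbb T^N$, average it over $R$, and conjugate $F$ by its time-one map. ∎

*Proof of Theorem 1.* For $|z_j|\le1$, Eq. (2) gives $d|p|/dt\le-\beta|p|+\sqrt N$. The region $|p|\le2\sqrt N/\beta$ is therefore absorbing and forward invariant, and we work there.

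Take $F$ from Lemma 5. By Lemma 3, choose a pulse with $S_z$ close to $F$, and pad it to any sufficiently large length $T$. Choose $u$ by Lemma 4 with $\delta$ small. By Lemma 1 and Eq. (3), for $\theta=0$ the equivariant map $P$ is as $C^1$-close as we wish to $(y,p)\mapsto(F(y),0)$.

By the graph transform theorem [23], such a map has an invariant $C^1$ graph over $\mathbb T^N$ that attracts the whole region exponentially. The graph is $R$-invariant by uniqueness. The map induced on it is equivariant and $C^1$-close to $F$.

A hyperbolic chain recurrent set persists under $C^1$ perturbation, and no new chain recurrence appears [21]. Thus $P$ has finitely many hyperbolic basic sets, every orbit converges to one of them, and exactly one is an attractor. The attractor also has a continuation for the induced map restricted to $M$. By uniqueness of continuation, the attractor of $P$ lies in $\Sigma$.

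For a $C^2$ diffeomorphism, the stable set of a non-attracting basic set has measure zero. Moreover, almost every point in the basin of a hyperbolic attractor is generic for its SRB measure [24]. Convergence to a hyperbolic attractor is exponential. This proves (a).

The SRB measure is the unique equilibrium state for minus the logarithm of the unstable Jacobian [24]. As the induced map tends to $F$ in $C^1$, the conjugacy between the attractors tends to the identity and these potentials converge uniformly. The measures therefore converge weakly. The integrals in (b) vanish for the uniform measure on $M$, and translation by $w^0(0)$ preserves their moduli. This proves (b).

For $\theta\in[\theta_0,2\pi-\theta_0]$, Lemmas 1 and 4 make $P$ close, uniformly in $\theta$, to the time-$T$ map of
$$\ddot x+D\dot x+r^2\sin x=0.$$
The energy $|\dot x|^2/2-r^2\sum_j\cos x_j$ decreases strictly along nonconstant solutions. The chain recurrent set thus consists of the $2^N$ equilibria $x\in\{0,\pi\}^N$. These are hyperbolic, because $D$ is positive definite and the Hessians are nonsingular. Only $x=0$ is stable.

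By persistence, every orbit of $P$ converges to one of $2^N$ hyperbolic fixed points, and almost every orbit converges to the stable one. Along the corresponding solutions $x$ stays near an equilibrium and $w^\theta$ is periodic, so the phases do not wind. This proves (c).

Finally, keep $w^\theta$ fixed and change $\alpha$, $\beta$ and $u$ slightly. This perturbs Eq. (2) slightly, uniformly in $\theta$. It preserves the absorbing region and the symmetry at $\theta=0$, so the same arguments apply. ∎

*Proof of Theorem 2.* Rescaling time by $\beta$ gives
$$\ddot\phi+D\dot\phi+\kappa\sin\phi=(I+J\cos\omega t)(e_1+e_N),\qquad D=1+\epsilon L,$$
with $\epsilon=\alpha/\beta$, $\kappa=\beta^{-2}$, $I=\kappa i_{dc}$, $J=\kappa i_0$ and $\omega=\Omega/\beta$. These five parameters are independent. From now on $G$, $K$ and $v$ refer to this $D$, and $T=2\pi/\omega$. We obtain a quadratic map as an iterated limit of the maps $P$.

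*Step 1: two groups of kicks.* Let $\chi=(D+i\omega)^{-1}(e_1+e_N)$ and $\zeta=(1+i\omega)/\epsilon$. We have $R\chi=\chi$ and, at interior sites,
$$\chi_{j-1}=(2+\zeta)\chi_j-\chi_{j+1}.$$
Hence $|\chi_1|>\dots>|\chi_m|>0$, and $\chi_j/\chi_m$ is a polynomial in $\zeta$ of degree $m-j$ with rational coefficients.

Take $\epsilon$ transcendental. Setting $\omega=0$ shows that $v_1,\dots,v_m$ are rationally independent. The functions $|\chi_j/\chi_m|$, $j\le m$, are real-analytic in $\omega$ and have different growth rates. So $|\chi_1|,\dots,|\chi_m|$ are rationally independent outside a countable set of frequencies, which we avoid.

Write $\chi_j=|\chi_j|e^{-i\omega\tau_j}$, where the delays $\tau_j$ have finite limits as $\omega\to0$. A linear response is
$$w_j=w_j^*+Iv_jt+\frac{J|\chi_j|}{\omega}\sin\omega(t-\tau_j),$$
with any constant $w^*=Rw^*$. Equation (2) now holds with $z=\kappa e^{iw}$. The map $P$ is its time-$T$ map followed by translation by $ITv$.

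Set $\kappa=(1+s)\lambda\sqrt{J\omega|\chi_m|/2\pi}$, with $\lambda>0$ and $s$ small. Fix a small $\omega$ and let $J\to\infty$. The primitives $Z_j$ are uniformly bounded by van der Corput's lemma. By stationary phase, they approach step functions with jumps at $t_j^+=\tau_j+T/4$ and $t_j^-=\tau_j+3T/4$. The jumps are
$$(1+s)\lambda\sqrt{|\chi_m/\chi_j|}\,e^{i\gamma_j^\pm},\qquad \gamma_j^\pm=w_j^*+Iv_jt_j^\pm\pm\Big(\frac{J|\chi_j|}\omega-\frac\pi4\Big).$$

By Kronecker's theorem, $I$ can be chosen to bring $ITv$ arbitrarily close to any $c\in M$. We can then choose $w^*$ and a sequence $J\to\infty$ so that $\gamma^+$ and $\gamma^-$ tend to any two points of $M$.

Apply Lemma 1 and then let $\omega\to0$. The velocities decay between the two groups of kicks, and $P$ tends to
$$(y,p)\mapsto(c+S^-S^+y,\,0).$$
Here $S^\pm y=y+Gk$, where

$$k_j=-(1+s)\lambda\rho_j\sin(\xi_j+\gamma_j^\pm),\qquad \xi=y+Bk,\qquad \rho_j=\sqrt{v_m/v_j}\le1. \tag{9}$$

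The entry $B_{jl}$ equals $K(\tau_j-\tau_l)_{jl}$ if $\tau_j>\tau_l$, and is zero otherwise. Equation (9) is thus solved successively in the order of the kicks. Since $G=1-\epsilon L+O(\epsilon^2)$, we have $B=O(\epsilon)$. All limits include derivatives in $s$.

*Step 2: quadratic kicks.* Prescribe real numbers $d_j^\pm=d_{j'}^\pm$. For large $\lambda$, choose angles with
$$\lambda\rho_j\cos\vartheta_j^\pm=-d_j^\pm,\qquad \sin\vartheta_j^\pm<0.$$
We require that at $s=0$ the point $y=0$ be fixed, with the sines in Eq. (9) evaluated at $\vartheta_j^\pm$ along its orbit. This prescribes the kicks, and hence determines $\gamma^\pm$ and $c$.

Measure deviations from this orbit in units of $2/\lambda$, and put $s=2a_0/\lambda^2$. As $\lambda\to\infty$, Taylor's formula turns the two steps into $y\mapsto y+Gk$ with

$$k_j=d_j^\pm\xi_j+\rho_j(a_0-\xi_j^2),\qquad \xi=y+Bk. \tag{10}$$

*Step 3: weak coupling.* Call the indices in $\{m,m'\}$ *central*. Put $q=-\epsilon/2$, $a_0=q^2a$ and $g=\sum_{l\in\{m,m'\}}G_{ml}$. Choose
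$$\begin{aligned}
d_j^+&=1/q,& d_j^-&=-1/g,& y_j&=q^2Y_j&&\text{for central }j,\\
d_j^+&=0,& d_j^-&=-1,& y_j&=\epsilon^{3/2}Y_j&&\text{otherwise.}
\end{aligned}$$
Central kicks are simultaneous, so $B$ has no entry between central indices.

For bounded $Y$ and $a$, solve Eq. (10) in time order. In the first group, $k_j=qY_j+O(\epsilon^2)$ at central sites and $k_j=O(\epsilon^2)$ elsewhere. The intermediate state $\hat y$ therefore satisfies $\hat y_j=qY_j+O(\epsilon^2)$ at central sites and $\hat y_j=O(\epsilon^{3/2})$ elsewhere.

In the second group, the noncentral kicks are $-\hat y_j+O(\epsilon^2)$, and the central kicks are
$$k_j=-\hat y_j/g+q^2(a-Y_j^2)+O(\epsilon^{5/2}).$$
The final noncentral coordinates are then $O(\epsilon^2)$. The central ones are
$$\frac{G_{jj'}}g(\hat y_j-\hat y_{j'})+q^2(a-Y_j^2)+O(\epsilon^{5/2}).$$
The first term vanishes for odd $N$. For even $N$, $G_{jj'}/g=\epsilon+O(\epsilon^2)$. As $\epsilon\to0$ we obtain

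$$Y_j\mapsto\begin{cases}a-Y_j^2-2(Y_j-Y_{j'}),&j\text{ central},\\0,&\text{otherwise},\end{cases}\qquad p\mapsto0. \tag{11}$$

The maps in this step are polynomials in $(Y,a)$ of bounded degree, so their derivatives converge too.

Choose $\epsilon$, $\lambda$, $\omega$, $I$ and $J$ in that order. In affine equivariant coordinates, $P$ is then arbitrarily $C^3$-close to Eq. (11) on any given compact set, jointly in the state and $a$. Varying $a$ changes only $\kappa$.

*Step 4: transverse stability.* On $\Sigma$, Eq. (11) reduces to $f_a(Y)=a-Y^2$. Its transverse derivative is zero for odd $N$. For even $N$, the only entry that can be nonzero is $-2(Y+2)$.

We use standard facts about the periodic windows of the quadratic family that accumulate at $a=2$ [25]. For every large $n$ there are $a^*\in(1.9,2)$ and a closed interval $\Delta\subset(-2,2)$ around $0$ such that:

- $f_{a^*}^n$ maps $\Delta$ unimodally into its interior;
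- $f_{a^*}^i(\Delta)\subset(-2,0)$ for $2\le i<n$;
- the critical point lands on a repelling fixed point of $f_{a^*}^n$.

One may take the band-merging parameter of the window. Such a critical relation is unfolded transversally in $a$ [25].

On $[-7/4,0]$ we have $f_{a^*}(Y)-Y>1/2$. At most four of the iterates with $2\le i<n$ can therefore lie there. At the other iterates in this range, $2|Y+2|<1/2$. Every factor is at most $8$, so the transverse derivative over one return has norm at most
$$8^6\,2^{-(n-6)}=2^{24-n}.$$

Fix such an $n\ge25$. Let $V\subset\Sigma$ be the product of $\Delta$ with a ball in the remaining coordinates. When $a$ is near $a^*$ and $P$ is close enough to Eq. (11), the map $P^n$ sends $V$ into its interior and contracts the transverse directions uniformly. A neighborhood of $V$ in the full phase space thus approaches $\Sigma$ exponentially. This condition is open in all five parameters.

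*Step 5: chaos.* We use the following case of the Wang–Young theorem [19]. Let $A_a(Y,\xi)$ be a $C^3$ family of maps from an interval times a ball into the interior of the interval. Suppose that:

1. $A_{a^*}(\cdot,0)$ is unimodal, with negative Schwarzian derivative and only repelling periodic orbits;
2. its critical point is nondegenerate and lands on a periodic orbit, and this relation is unfolded transversally in $a$;
3. $\partial_\xi A_{a^*}\ne0$ at the critical point.

Then every family of embeddings sufficiently $C^3$-close to $(A_a,0)$ has an SRB measure, with a positive Lyapunov exponent, for a positive-measure set of $a$.

The family $f_a^n|_\Delta$ satisfies the first two conditions. To meet the third, adjoin an auxiliary variable $\sigma$. Add $b\sigma$ to the $Y$ component of $P^n|_V$, and let $\sigma\mapsto b'\sigma$. Fix a small $b>0$ before choosing the accuracy in Step 3, and take $b'>0$ sufficiently small. The extended maps are embeddings close to $(f_a^n(Y)+b\sigma,0)$, so the theorem applies. Their invariant measures and unstable manifolds lie in $\{\sigma=0\}$. We therefore obtain SRB measures for $P^n|_V$.

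Because $P^n|_V$ is close to a map of rank one, it contracts areas. So exactly one exponent is positive and the others are negative. By Step 4, the transverse exponents are negative too. An ergodic component is thus an SRB measure without zero exponents in the full phase space, and its generic points have positive Lebesgue measure [26]. Averaging over $n$ iterates gives the required measure for $P$.

The $C^3$ estimates persist under small changes of $(\epsilon,I,J,\omega)$. For each such choice, a positive-measure set of $\kappa$ works. By Fubini's theorem, the set of good parameters is not null. ∎

## IV. Result and Discussion

Theorem 1 establishes, for one waveform, the three effects seen numerically in Ref. [3]: chaotic synchronization of mirror partners, loss of correlation between other junctions, and periodic phase locking under a phase difference. It covers every $N\ge3$ and every damping and coupling, including the values $\beta=0.3$, $\alpha=0.37$ used there. Synchronization occurs from almost every initial condition, and the attractor can have up to $\lfloor(N+1)/4\rfloor$ positive exponents.

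The restriction $N\ge3$ is necessary. For $N=2$, the motion on $\Sigma$ is that of a single junction, which is not chaotic under periodic driving when $\beta>2$ [27].

The proof also shows that, for $N\ge3$, reflection symmetry is essentially the only constraint on the phase dynamics. By Lemmas 1, 3 and 4, every diffeomorphism of $\mathbb T^N$ that is equivariantly isotopic to the identity is approximated by the return map on a globally attracting torus, for a suitable current.

Theorem 2 proves chaotic mirror synchronization for exactly the equations of Ref. [3], at every length. Its conclusion is local in phase space, and its parameters have weak damping, weak coupling and a strong, slow drive.

Both theorems are existence results, and we give no practical bounds on the amplitude or period. The correlations in Theorem 1(b) concern phases sampled once per period. We have not proved stability at the particular sinusoidal parameter values simulated in Ref. [3], nor suppression of chaos by a phase difference for a purely sinusoidal current.
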